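\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\usepackage{cite}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newenvironment{proof}{\medskip \noindent {\bf Proof.}}{\hfill $\square$ \medskip}
\numberwithin{equation}{section}

\def\Bs{{\cal B}}
\def\Ds{{\cal D}}
\def\Es{{\cal E}}
\def\Fs{{\cal F}}
\def\Hs{{\cal H}}
\def\Is{{\cal I}}
\def\Ks{{\cal K}}
\def\Ms{{\cal M}}
\def\Ns{{\cal N}}
\def\Os{{\cal O}}
\def\Rs{{\cal R}}
\def\Ss{{\cal S}}
\def\Us{{\cal U}}
\def\Vs{{\cal V}}
\def\Xs{{\cal X}}
\def\Hi{{\cal H}^\infty}
\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}
\title{Geometric Modular Action and the Coleman--Mandula Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study translation invariant conserved charges in local theories on four-dimensional Minkowski space whose wedge algebras have geometrically acting modular objects. We show that a particle of finite multiplicity which carries a charge of higher spin is created by a local free field. On the particles which are not free, every charge reduces to momenta and internal charges. The particles may be massless, and their mass shells need not be isolated. This gives a Coleman--Mandula theorem which uses no scattering matrix, asymptotic completeness or conformal invariance, and which yields free fields rather than vanishing amplitudes.
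\end{abstract}

\section{Introduction}

A free quantum field has conserved charges which are Lorentz tensors of arbitrarily high rank, and it has long been expected that in four spacetime dimensions only free fields can carry them. The classical result in this direction is the theorem of Coleman and Mandula \cite{CM}, later refined and extended in \cite{Lop,HLS,GR,PH}. It says that the symmetries of a nontrivial scattering matrix are generated by Poincar\'e generators and internal charges. These arguments presuppose a scattering matrix and some information about it, such as analyticity or the occurrence of elastic scattering on an open set of momenta. Their conclusions also concern only scattering: a charge of higher spin forces certain amplitudes to vanish, but no free field is produced. Maldacena and Zhiboedov \cite{MZ}, see also \cite{AD}, obtained statements about correlation functions instead, making essential use of conformal invariance.

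Neither method decides the question for a general local theory, which may have massless particles and need be neither conformal nor asymptotically complete. The removal of the hypotheses on the scattering matrix is named as a goal in the recent paper \cite{Po}, and the analogue of the theorem proved in \cite{Fe} concerns only symmetries which persist on all curved space--times. In this paper we settle the question for all particles of finite multiplicity in the vacuum Hilbert space of a bosonic net with the Bisognano--Wichmann property. We show that each such mass shell splits into two parts. The first is created by free fields which are local relative to the net. On the second, every translation invariant charge acts by momenta and internal charges.

Our starting point is an observation of Buchholz and Summers \cite{BS}. A symmetry which fixes the vacuum and preserves a wedge algebra commutes with the modular objects of that algebra. If these act geometrically, the relation of the symmetry to the Poincar\'e group can be read off without any dynamical input. In \cite{BS} this is applied to internal symmetries, which preserve all wedge algebras. We shall apply it to unbounded charges. It turns out that suitable components of a charge of higher spin generate symmetries of \emph{single} wedge algebras, and that these disperse particles along the edge of the wedge. That such charges displace wave packets in a momentum dependent way is a well-known heuristic argument \cite{ShWi,MZ}. What makes it effective here is that the dispersion takes place within a fixed algebra for which the vacuum is separating.

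In Section 2 we state our assumptions, show that every charge is a Lorentz tensor, and obtain the symmetries just mentioned. In Section 3 we prove that vectors which are dispersed by them are created by operators satisfying energy bounds. In Section 4 we show that these operators give rise to local free fields, and we determine the action of the charges on the remaining particles. The integration of charges to automorphism groups is carried out in the Appendix.

\section{Modular action and conserved charges}

We consider a net $\Os \mapsto \Rs(\Os)$ of von Neumann algebras on a separable Hilbert space $\Hs$, indexed by the open double cones in four-dimensional Minkowski space. For a wedge $W$, let $\Rs(W)$ be the algebra generated by all $\Rs(\Os)$ with $\overline{\Os} \subset W$. We write $W'$ for the causal complement of $W$, $\Lambda_W(t)$ for the boosts preserving $W$, and $\lambda_W$ for the reflection about its edge. Our standing assumptions are the following.

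\begin{enumerate}
\item[(a)] The net is isotonous, local and covariant under a continuous unitary representation $U$ of the proper orthochronous Poincar\'e group. The translations $U(x) = e^{iP\cdot x}$ satisfy the spectrum condition, and their invariant vectors are the multiples of a unit vector $\Omega$.
\item[(b)] $\Omega$ is cyclic for each $\Rs(W)$. For any $\varepsilon > 0$, the algebra $\Rs(W)$ is generated by the $\Rs(\Os)$ with $\overline{\Os} \subset W$ and Euclidean diameter less than $\varepsilon$.
\item[(c)] The modular objects of $(\Rs(W),\Omega)$ satisfy $\Delta_W^{it} = U(\Lambda_W(-2\pi t))$, $J_W \Rs(W_1) J_W = \Rs(\lambda_W W_1)$ and $J_W U(g) J_W = U(\lambda_W g \lambda_W)$, for all wedges $W_1$ and all Poincar\'e transformations $g$ as in (a).
\end{enumerate}

\noindent Condition (c) combines the geometric action of the modular conjugations with modular covariance, cf.\ \cite{BS,GL}. It holds for nets associated with finite-component Wightman fields \cite{BW}, and it entails $\Rs(W)' = \Rs(W')$. By the Reeh--Schlieder theorem, $\Omega$ is cyclic for every $\Rs(\Os)$. Apart from the trivial case $\Hs = \CC\Omega$, which we discard, each $\Rs(W)$ is a factor of type III$_1$ \cite{Dr,Lo}. We put $S_W = J_W \Delta_W^{1/2}$, so that $S_W^* = S_{W'}$. The real subspace $\Ks(W)$ of vectors fixed by $S_W$ is the closure of $\{A\Omega \mid A = A^* \in \Rs(W)\}$. Scalar products are linear in the second entry, and $\omega$ denotes the vacuum state.

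Let $\Hi = \bigcap_k D(P_0^k)$, with the Fr\'echet topology given by the norms $\Vert (1+P_0)^k \Psi \Vert$. Let $\Xs$ be the $*$-algebra of all operators $X : \Hi \to \Hi$ having an adjoint $X^\dagger : \Hi \to \Hi$. By the closed graph theorem its elements are continuous on $\Hi$, that is, they satisfy polynomial energy bounds. We write $X(x) = U(x) X U(x)^{-1}$. A bounded operator $A$ is called smooth if $x \mapsto A(x)$ is smooth in norm, in which case $A \in \Xs$. The smooth elements of $\Rs(\Os)$ and $\Rs(W)$ form algebras $\Ds(\Os)$ and $\Ds(W)$. Since the translations mapping $W$ into itself span $\RR^4$, the algebra $\Ds(W)$ is stable under commutators with $P_\mu$. We define
$$\Xs(W) = \{ X \in \Xs \mid [X,B] = 0 \ \mbox{for all} \ B \in \Ds(W') \} \, , \qquad
\Xs(\Os) = \bigcap_{W \supset \overline{\Os}} \Xs(W) \, .$$
An operator $X \in \Xs$ belongs to $\Xs(W)$ if and only if
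\begin{equation} \label{weak}
\la X^\dagger \Psi, B \Phi \ra = \la B^* \Psi, X \Phi \ra \, , \qquad \Psi,\Phi \in \Hi \, , \ B \in \Rs(W') \, .
\end{equation}
This relation is weakly continuous in $B$. So by (b) it suffices that $X$ commutes with $\Ds(\Os)$ for all sufficiently small double cones with $\overline{\Os} \subset W'$. The next lemma collects some facts which are essentially standard, cf.\ \cite{BW,StWi}.

\begin{lemma} \label{basic}
Under the standing assumptions, the following hold.
\begin{enumerate}
\item[(i)] $\Ds(\Os)\Omega$ is dense in $\Hi$. In particular, an element of $\Xs$ which commutes with some $\Ds(\Os)$ and annihilates $\Omega$ is zero.
\item[(ii)] $S_W X \Omega = X^\dagger \Omega$ for $X \in \Xs(W)$, and $\Xs(W)$ commutes with $\Xs(W')$.
\item[(iii)] If a Borel set $\Sigma \subset \RR^4$ meets every shell $\{p \mid p^2 = m^2, \, p_0 > 0\}$, $m \geq 0$, in a set of invariant measure zero, then the spectral projection $E(\Sigma)$ of $P$ vanishes on $\Omega^\perp$.
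\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\Psi$ be orthogonal to $(1+P_0)^k \Ds(\Os)\Omega$, and let $B \in \Ds(\Os_1)$ with $\overline{\Os_1} \subset \Os$. The function $\la \Psi, (1+P_0)^k e^{itP_0} B\Omega \ra$ vanishes for small $t$, hence for all $t$ by analyticity. So $f(P_0)\Psi$ is orthogonal to $\Ds(\Os_1)\Omega$ for every $f \in C_c^\infty(\RR)$, and $\Psi = 0$.

(ii) The first statement is (\ref{weak}) with $\Psi = \Phi = \Omega$. For $X \in \Xs(W)$ and $Y \in \Xs(W')$ it gives
$$\omega(XY) = \la S_W X\Omega, Y\Omega \ra = \la S_{W'} Y\Omega, X\Omega \ra = \omega(YX) \, .$$
Replacing $X$ by $A_1^* X A_2$ with $A_1,A_2 \in \Ds(W)$, we find $\la A_1\Omega, [X,Y] A_2\Omega\ra = 0$. Hence $[X,Y] = 0$ by (i).

(iii) For each $p \neq 0$ in the spectrum, $\Lambda p \notin \Sigma$ for almost all Lorentz transformations $\Lambda$. By Fubini's theorem and separability, $E(\Lambda^{-1}\Sigma)$ vanishes on $\Omega^\perp$ for almost all $\Lambda$. These projections are conjugate to $E(\Sigma)$ under $U$.
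\end{proof}

By a \emph{charge} we mean an operator $Q = Q^\dagger \in \Xs$ which commutes with the translations, annihilates $\Omega$, and acts locally in the sense that
\begin{equation} \label{local}
[[Q,A],B] = 0 \, , \qquad A \in \Ds(\Os_1) \, , \ B \in \Ds(\Os_2) \, ,
\end{equation}
whenever $\overline{\Os_1}$ and $\overline{\Os_2}$ are spacelike separated. Relation (\ref{local}) is what one obtains for the integral of a conserved local current, but we do not assume that a current exists. Examples are the momenta $a \cdot P$ and, for a free scalar field, the second quantization of multiplication by $(a \cdot p)^3$.

A charge is bounded on the subspaces of bounded energy. It is therefore essentially self-adjoint, and its closure, again denoted by $Q$, commutes with the spectral projections of $P$. The charges form a real vector space on which the Lorentz group acts by $\Lambda \cdot Q = U(\Lambda) Q U(\Lambda)^{-1}$.

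\begin{lemma} \label{normalize}
If $Q$ is a charge, then $[Q,\Xs(W)] \subset \Xs(W)$. In particular, $Q$ maps $\Xs(W)\Omega$ into itself, and $iQ$ commutes with $S_W$ on this space.
\end{lemma}

\begin{proof}
Let $X \in \Xs(W)$ and $B \in \Ds(\Os)$ with $\overline{\Os} \subset W'$. By (\ref{local}), $[Q,B] \in \Xs(W')$. The Jacobi identity and Lemma \ref{basic} (ii) give $[[Q,X],B] = 0$, so $[Q,X] \in \Xs(W)$. The remaining claims follow from $iQX\Omega = i[Q,X]\Omega$ and $(i[Q,X])^\dagger = i[Q,X^\dagger]$.
\end{proof}

An internal symmetry commutes with $S_W$, hence with the modular group and thereby with the boosts \cite{BS}. An unbounded charge commutes with $\Delta_W$ only on a suitable domain. This still makes its orbit under the boosts periodic in imaginary rapidity, with the following consequence.

\begin{theorem} \label{tensor}
Under the standing assumptions, the Lorentz transforms of a charge span a finite-dimensional space.
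\end{theorem}

\begin{proof}
Fix a wedge $W$ whose edge contains the origin, and drop it from the notation for the modular objects. Let $\Es$ be the span of the vectors $\int e^{-c(t-z)^2} \Delta^{it} A\Omega \, dt$ with $A \in \Ds(W)$, $c > 0$ and $z \in \CC$. This dense subspace of $\Ds(W)\Omega$ is stable under $S$ and all complex powers of $\Delta$, hence under $J$. So it is also contained in $\Ds(W')\Omega$. Lemma \ref{normalize}, applied to $W$ and $W'$, shows that $iQ$ commutes on $\Es$ with $S$ and $S^*$. Thus $\Delta Q \eta = Q \Delta \eta$ for $\eta \in \Es$.

For $\xi,\eta \in \Es$, the function $f(z) = \la \Delta^{i\bar z}\xi, Q \Delta^{iz}\eta \ra$ is therefore entire with period $i$. Choose $k$ such that $Q(1+P_0)^{-k}$ is bounded. A boost of rapidity $\theta$ increases the energy at most by a factor $e^{|\theta|}$, so $|f(z)| \leq C e^{2\pi k |{\rm Re}\, z|}$ for $|{\rm Im}\, z| \leq 1$. Hence $f$ is a linear combination of the functions $e^{2\pi n z}$, $|n| \leq k$. By interpolation there are real functions $l_j$, independent of $\xi$ and $\eta$, with $f(t) = \sum_{j=0}^{2k} l_j(t) f(j)$ for real $t$. Since a symmetric operator vanishing on a dense set is zero,
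$$\Lambda_W(2\pi t) \cdot Q = \sum_{j=0}^{2k} l_j(t) \, \Lambda_W(2\pi j) \cdot Q \, .$$

So the orbit of any charge under any group of boosts spans a finite-dimensional space. The Lorentz Lie algebra has a basis of boost generators. Using the corresponding coordinates of the second kind, we see that the span $\Vs_\Us$ of $\Us \cdot Q$ is finite-dimensional for small neighborhoods $\Us$ of the identity. Choose $\Us$ such that this dimension is minimal, and a neighborhood $\Us_1$ with $\Us_1\Us_1 \subset \Us$. Then $\Vs_\Us = \Vs_{\Us_1}$ is stable under $\Us_1$, hence under the whole group.
\end{proof}

Every charge is thus a finite sum of members of irreducible multiplets. We say that a charge has \emph{higher spin} if it belongs to an irreducible multiplet other than a scalar or a four-vector. Every multiplet contains components which commute with the boosts of a given wedge, and for these the argument of \cite{BS} has a converse.

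\begin{theorem} \label{flow}
Let the standing assumptions hold, and let $Q$ be a charge commuting with the boosts $U(\Lambda_W(t))$. Then the unitaries $V(\tau) = e^{i\tau Q}$ commute with $\Delta_W$ and $J_W$, and
$$V(\tau) \Rs(W) V(\tau)^{-1} = \Rs(W) \, , \qquad \tau \in \RR \, .$$
\end{theorem}

\begin{proof}
By (c), $Q$ commutes with $\Delta_W^{it}$, and so by analytic continuation with $\Delta_W^{1/2}$ on the space $\Es$ of the preceding proof. As $iQ$ commutes with $S_W$ on $\Es$, it follows that $J_W Q J_W = -Q$ on $\Es$, hence on $\Hi$. This proves the first claim. The second is proved in the Appendix.
\end{proof}

Bratteli and Haagerup \cite{BH} proved the corresponding result for general von Neumann algebras, assuming that sufficiently many commutators $[Q,A]$ are bounded. This hypothesis is not at our disposal, so a separate proof is needed. We note that a scalar charge satisfies the hypothesis of Theorem \ref{flow} for all wedges, and hence generates a group of internal symmetries in the sense of \cite{BS}.

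\section{Dispersion and energy bounds}

From now on, $W$ denotes the wedge $\{x \mid x_1 > |x_0|\}$ unless stated otherwise. Its edge is identified with $\RR^2$, and we write $U(y) = e^{iy \cdot P_\perp}$ for the translations along the edge. They preserve $\Rs(W)$, and by Lemma \ref{basic} (iii) the spectrum of $P_\perp$ on $\Omega^\perp$ is absolutely continuous.

Let $Q$ and $V(\tau)$ be as in Theorem \ref{flow}. Let $G$ be an open subset of an open half-plane bounded by a line through the origin of $\RR^2$. Let $\kappa$ be a smooth real function on $G$ whose Hessian matrix is nowhere zero. We extend $\kappa$ to an odd function on $G \cup (-G)$, and denote by $E_\kappa$ the joint spectral projection of $(P_\perp,Q)$ belonging to its graph. The conjugation $J_W$ reverses the signs of $P_\perp$ and $Q$. So $E_\kappa$ commutes with $J_W$ as well as with $\Delta_W$ and the translations, and it maps $\Ks(W)$ into itself.

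On $E_\kappa\Hs$ the group $V(\tau)$ acts as a dispersive free evolution along the edge. We shall compensate this evolution by smearing with a wave packet, as one does in Haag--Ruelle theory. The resulting operators stay in one algebra for which $\Omega$ is separating, much as in Buchholz's collision theory for massless particles \cite{Bu}.

\begin{prop} \label{estimate}
Under the standing assumptions, one has
\begin{equation} \label{bound}
| \la B\Omega, B E_\kappa P_0 \psi \ra | \leq \la B\Omega, P_0 B\Omega \ra + \la \psi, P_0 \psi \ra \, \Vert B\Omega \Vert^2
\end{equation}
for all $\psi \in \Ks(W) \cap D(P_0)$ and $B \in \Ds(W')$.
\end{prop}

\begin{proof}
Suppose first that $\psi = A\Omega$, where $A = A^* \in \Ds(W)$ is localized in some double cone. Let $g \in C_c^\infty(G \cup (-G))$ be even, with $0 \leq g \leq 1$, and put
$$k_\tau(y) = (2\pi)^{-2} \int g(p) \, e^{i(\tau\kappa(p) - p \cdot y)} \, dp \, .$$
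This is a real Schwartz function, and $\Vert k_\tau \Vert_2$ is independent of $\tau$. Near each point of the support of $g$, the second derivative of $\kappa$ in some direction does not vanish. A partition of unity and van der Corput's lemma \cite[Ch.\ VIII]{St} thus give $\Vert k_\tau \Vert_\infty = O(\tau^{-1/2})$ as $\tau \to \infty$.

Writing a dot for $i[P_0,\,\cdot\,]$, we consider the self-adjoint operators
$$X_\tau = \int k_\tau(y) A(y) \, dy \, , \qquad \dot X_\tau \, , \qquad Z_\tau = i[\dot X_\tau, X_\tau] \, ,$$
all of which lie in $\Ds(W)$. There is an $r > 0$ such that $A$ and $\dot A$ commute with $A(y)$ for $|y| > r$. By H\"older's inequality,
\begin{equation} \label{triple}
\Vert [Z_\tau,X_\tau] \Vert \leq C \Vert k_\tau \Vert_3^3 \leq C \Vert k_\tau \Vert_\infty \Vert k_\tau \Vert_2^2 \longrightarrow 0 \, .
\end{equation}
Moreover,
$$Z_\tau\Omega = \int_{|z| \leq r} w_{\tau,z}(P_\perp) \, i[\dot A(z),A]\,\Omega \; dz \, , \qquad
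w_{\tau,z}(p) = \int k_\tau(y+z) k_\tau(y) e^{ip \cdot y} \, dy \, .$$
The functions $w_{\tau,z}$ are uniformly bounded by $\Vert k_\tau \Vert_2^2$ and tend to zero in $L^2(\RR^2)$. By absolute continuity, $w_{\tau,z}(P_\perp)$ tends to zero strongly on $\Omega^\perp$. Since $X_\tau\Omega = g(P_\perp) e^{i\tau\kappa(P_\perp)}\psi$, we obtain
\begin{equation} \label{double}
\Vert Z_\tau\Omega - \omega(Z_\tau)\Omega \Vert \longrightarrow 0 \, , \qquad
\omega(Z_\tau) = 2 \la X_\tau\Omega, P_0 X_\tau\Omega \ra \leq 2 \la \psi, P_0\psi \ra \, .
\end{equation}

Now $e^{-isX_\tau} P_0 e^{isX_\tau} \geq 0$ for all real $s$. Taylor's formula at $s = \pm 1$ gives, for $\Phi \in D(P_0)$,
$$| \la \Phi, \dot X_\tau \Phi \ra | \leq \la \Phi, P_0\Phi \ra + \tfrac12 \la \Phi, Z_\tau\Phi \ra + \tfrac16 \Vert [Z_\tau,X_\tau] \Vert \, \Vert \Phi \Vert^2 \, .$$
We insert $\Phi = V(\tau)B\Omega$, which has the same norm and energy as $B\Omega$. For $Y \in \Rs(W)$, Theorem \ref{flow} shows that $V(-\tau) Y V(\tau)$ commutes with $B$, so that $\la \Phi, Y\Phi \ra = \la B^*B\Omega, V(-\tau) Y\Omega \ra$. With (\ref{triple}) and (\ref{double}) this yields
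$$| \la B^*B\Omega, \, g(P_\perp) e^{-i\tau(Q - \kappa(P_\perp))} P_0\psi \ra | \leq \la B\Omega, P_0 B\Omega \ra + \la \psi,P_0\psi \ra \Vert B\Omega \Vert^2 + o(1) \, .$$
We average over $\tau \in [0,T]$ and let $T \to \infty$. By the mean ergodic theorem, the exponential is replaced by $E_\kappa$. Letting $g$ increase to the characteristic function of $G \cup (-G)$, we arrive at (\ref{bound}).

It remains to note that the vectors $A\Omega$ considered so far are dense in $\Ks(W) \cap D(P_0)$ for the graph norm of $P_0$. They are dense in $\Ks(W)$ by (b). For real $f \in C_c^\infty(W)$, the operator $\int f(x)U(x)\,dx$ preserves this set of vectors and is bounded from $\Hs$ into $D(P_0)$. Finally, these operators converge strongly to the identity on $D(P_0)$ when $f$ runs through an approximate unit supported in $W$.
\end{proof}

The right hand side of (\ref{bound}) contains no trace of the local operators used in the approximation. This allows us to realize any sufficiently regular vector in $E_\kappa\Hs$ by an operator.

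\begin{cor} \label{generator}
Under the standing assumptions, if $\psi \in E_\kappa\Hs \cap \Ks(W) \cap \Hi$, then $P_0\psi \in \Xs(W)\Omega$.
\end{cor}

\begin{proof}
The space $\Ks(W)$ is stable under the translations mapping $W$ into itself. So all the vectors $\psi_j = (iP_0)^j\psi$ satisfy the hypothesis. Consider, for $j \geq 1$, the forms
$$s_j(B_1\Omega,B_2\Omega) = \la B_1\Omega, B_2\psi_j \ra \, , \qquad B_1,B_2 \in \Ds(W') \, .$$
They are well defined since $\Omega$ is separating, and hermitian since $\psi_j \in \Ks(W)$. By Proposition \ref{estimate} they are bounded relative to $1+P_0$. Hence there are bounded self-adjoint operators $Y_j$ with
$$s_j(\Phi,\Psi) = \la (1+P_0)^{1/2}\Phi, Y_j (1+P_0)^{1/2}\Psi \ra \, .$$
From $B_2 P_0\psi_j = P_0 B_2\psi_j - [P_0,B_2]\psi_j$ we get $s_{j+1}(\Phi,\Psi) = i s_j(P_0\Phi,\Psi) - i s_j(\Phi,P_0\Psi)$. By Lemma \ref{basic} (i), it follows that $Y_{j+1} = i[P_0,Y_j]$ in the sense of forms on $\Hi$. By induction on $k$, every $Y_j$ then preserves $D(P_0^k)$. So $\phi = (1+P_0)^{1/2} Y_1 (1+P_0)^{1/2}$ belongs to $\Xs$ and satisfies $\phi B\Omega = B\psi_1$ for $B \in \Ds(W')$. It commutes with $\Ds(W')$ on $\Ds(W')\Omega$, hence on $\Hi$, and $\phi\Omega = iP_0\psi$.
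\end{proof}

If $\psi$ is a one-particle vector, $\phi$ is a polarization-free generator in the sense of \cite{BBS}. Such generators always exist as closed operators affiliated with wedge algebras, but their domains are in general not under control. Regularity properties of the kind just derived are a hypothesis in \cite{BBS} and in Mund's Jost--Schroer theorem for massive theories \cite{Mu}.

\section{Free fields and the rigidity of conserved charges}

For $m \geq 0$, let $\Hs_m$ be the spectral subspace of $P$ belonging to the shell $\{p \mid p^2 = m^2, \, p_0 > 0\}$. We define $\Fs_m$ to be the closure of the space
$$\{ \phi\Omega \mid \phi \in \Xs(\Os) \ \mbox{for some} \ \Os \, , \ \phi\Omega \in \Hs_m \} \, ,$$
and put $\Is_m = \Hs_m \ominus \Fs_m$. The following version of the theorem of Jost, Schroer and Pohlmeyer \cite{StWi,Poh} shows that the particles in $\Fs_m$ are free. We include a proof, because the operators $\phi$ are not assumed to be components of covariant fields.

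\begin{prop} \label{free}
Let the standing assumptions hold, and let $\phi_1,\ldots,\phi_n \in \Xs(\Os)$ satisfy $\phi_j\Omega \in \Hs_m$. Then $(\Box + m^2)\phi_j(x) = 0$, the commutators $[\phi_j(x),\phi_k(x')]$ are multiples of the identity, and the vacuum expectation values of products are given by Wick's rule. If $\phi_j = \phi_j^\dagger$, then $\phi_j$ is essentially self-adjoint, and its closure is affiliated with the algebra of every wedge containing $\overline{\Os}$.
\end{prop}

\begin{proof}
The operator $(\Box + m^2)\phi_j(x)$ is localized and annihilates $\Omega$, so it vanishes by Lemma \ref{basic} (i). By Lemma \ref{basic} (ii), $C(x) = [\phi_1(x),\phi_2]$ is a smooth solution of the Klein--Gordon equation with Cauchy data of compact support. For $p \neq 0$ with $p^2 = m^2$, put
$$c(p) = \int_{x_0 = t} \big( e^{-ip \cdot x} \partial_0 C(x) - C(x) \partial_0 e^{-ip \cdot x} \big) \, d^3x \, .$$
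This element of $\Xs$ is localized in a bounded region and does not depend on $t$. Consequently, $e^{-ip \cdot a} U(a) c(p) U(a)^{-1}$ is given by the same integral with $\phi_2(a)$ in place of $\phi_2$. It thus solves the Klein--Gordon equation in $a$, which means that $((P-p)^2 - m^2) \, c(p)\Omega = 0$. The set $\{q \mid q^2 = 2 q \cdot p\}$ meets every mass shell in a hyperplane section. So $c(p)\Omega \in \CC\Omega$ by Lemma \ref{basic} (iii), and $c(p)$ is a multiple of the identity. The operators $c(p)$ determine the Cauchy data of $C$, hence $C(x)$ is a multiple of the identity too.

Let $Y = \phi_2 \cdots \phi_n$, and let $Y_j$ be this product with $\phi_j$ omitted. Then
$$\omega(\phi_1(x)Y) - \sum_{j \geq 2} \omega(\phi_1(x)\phi_j)\,\omega(Y_j) = \omega(Y\phi_1(x)) - \sum_{j \geq 2} \omega(\phi_j\phi_1(x))\,\omega(Y_j) \, .$$
By Lemma \ref{basic} (ii) and (c), $\phi_1^\dagger\Omega \in \Hs_m$. So the two sides are Fourier transforms of finite measures carried by opposite shells, and both vanish. This is Wick's rule. For symmetric $\phi_j$ and a wedge $W_1 \supset \overline{\Os}$, it shows that $\Ds(W_1')\Omega$ consists of analytic vectors. Nelson's theorem gives essential self-adjointness, and the power series of $e^{is\phi_j}$ shows that this unitary commutes with $\Ds(W_1')$.
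\end{proof}

The space $\Fs_m$ is invariant under $U$ and, by (c), under all modular conjugations. If $Q$ is a charge and $f \in C_c^\infty(\RR)$, Lemma \ref{normalize} shows that the bounded operator $f(P_0)Q$ maps $\Fs_m$ into itself. Hence the projection $E_\Is$ onto $\Is_m$ commutes with $U$, with the modular objects of all wedges, and with all charges.

We say that $\Hs_m$ has \emph{finite multiplicity} if it carries a finite sum of irreducible representations of finite spin or helicity, and we assume this for the rest of the section. Choose a point $p_*$ of the shell in the $(x_0,x_1)$-plane, with $p_* = (m,0,0,0)$ if $m > 0$. Choose a lightlike vector $\ell$ in this plane with $\ell \cdot p_* \neq 0$. Let $n(v)$, $v \in \RR^2$, be the null rotations fixing $\ell$, parametrized so that $P_\perp$ takes the value $v$ at $n(v)p_*$. The points $\Lambda_W(t)n(v)p_*$ cover the shell up to a null set.

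The representation on $\Is_m$ is induced from a unitary representation of the stabilizer of $p_*$ on some $\CC^d$. So its vectors are equivariant $\CC^d$-valued functions of the Lorentz transformation $\Lambda$, the momentum at $\Lambda$ being $\Lambda p_*$. A charge $Q$ acts by multiplication with a hermitian matrix $q_Q(\Lambda)$, and covariance means that $q_{\Lambda_1 \cdot Q}(\Lambda_1\Lambda) = q_Q(\Lambda)$ almost everywhere. By Theorem \ref{tensor} and Fubini's theorem,
\begin{equation} \label{kernel}
q_Q(\Lambda) = \pi(\Lambda^{-1} \cdot Q) \, ,
\end{equation}
where $\pi$ is a linear map from charges to hermitian matrices. It intertwines the action of the stabilizer of $p_*$ with conjugation by its representation on $\CC^d$. If $Q$ commutes with the boosts of $W$, its matrix at $\Lambda_W(t)n(v)$ is
$$q(v) = \pi(n(v)^{-1} \cdot Q) \, .$$
This is a polynomial in $v$, because $n(v)$ is unipotent in every finite-dimensional representation. The central step of our argument is to show that it cannot be dispersive.

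\begin{prop} \label{affine}
Let the standing assumptions hold, let $\Hs_m$ have finite multiplicity, and let $Q$ be a charge commuting with the boosts of $W$. Then on $\Is_m$ one has $q(v) = q_0 + v_1 q_1 + v_2 q_2$, with mutually commuting hermitian matrices $q_0,q_1,q_2$.
\end{prop}

\begin{proof}
Write $\det(z - q(v)) = \chi_1(v,z)\chi_2(v,z)$, where $\chi_1$ is the product of all factors of the form $z - a \cdot v - b$ with $a \in \RR^2$, $b \in \RR$. We first show that $\chi_2 = 1$. Assuming the contrary, we shall construct a nonzero vector in $\Is_m \cap \Fs_m$.

Outside the zero set of some nonzero polynomial, the distinct roots $\kappa_1 < \cdots < \kappa_s$ of $\chi_2(v,\cdot)$ are real analytic functions of $v$. None of them is affine on an open set, since otherwise $\chi_2$ would have an affine factor. Hence on an open subset $G$ of full measure in a half-plane, their Hessians are nonzero and they are not roots of $\chi_1$. As $J_W$ preserves $\Is_m$ and reverses the signs of $P_\perp$ and $Q$, the eigenvalues of $q(-v)$ are the negatives of those of $q(v)$. The same then holds for the roots of $\chi_1$, and almost everywhere for those of $\chi_2$. So the symmetric operator $T = \chi_1(P_\perp,Q)$ satisfies
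\begin{equation} \label{range}
0 \neq T E_\Is = \sum_{j=1}^s E_{\kappa_j} E_\Is T \qquad \mbox{on} \ \Hi \, .
\end{equation}

Being a polynomial in charges, $T$ maps $\Xs(W_1)\Omega$ into itself for every wedge $W_1$. Let $X \in \Xs(W)$ and write $TX\Omega = X_1\Omega + iX_2\Omega$ with symmetric $X_1,X_2 \in \Xs(W)$. The vectors $E_{\kappa_j}E_\Is X_k\Omega$ satisfy the hypothesis of Corollary \ref{generator}. By (\ref{range}), we conclude that $P_0 T E_\Is X\Omega \in \Xs(W)\Omega$. For a rotation $R$, put $T_R = U(R)TU(R)^{-1}$. By covariance,
\begin{equation} \label{key}
P_0 T_R E_\Is \, \Xs(RW+a)\Omega \subset \Xs(RW+a)\Omega \, , \qquad a \in \RR^4 \, .
\end{equation}

Fix a double cone $\Os$. Since $T^4 E_\Is \neq 0$, Lemma \ref{basic} (i) provides $A \in \Ds(\Os)$ and $\Phi \in \Hi$ with $\la \Phi, T^4 E_\Is A\Omega \ra \neq 0$. By Theorem \ref{tensor}, $\la \Phi, T_{R_1}T_{R_2}T_{R_3}T_{R_4}E_\Is A\Omega \ra$ is a real analytic function on the connected manifold $SO(3)^4$. It is thus nonzero on a dense set. We can therefore choose the rotations so that
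$$\Psi = P_0 T_{R_1}T_{R_2}T_{R_3}T_{R_4}E_\Is A\Omega \neq 0 \, ,$$
and so that the vectors $R_i e_1$ are the vertices of a tetrahedron with the origin in its interior. Here $e_\mu$ denotes the standard basis. Choose wedges $W_i = R_iW + a_i$ containing $\overline{\Os}$. The operators $P_0$ and $E_\Is$ commute with all $T_R$. Applying (\ref{key}) to the $i$-th factor and Lemma \ref{normalize} to the others, we find $\phi_i \in \Xs(W_i)$ with $\phi_i\Omega = \Psi$, for $i = 1,\ldots,4$. Any two of the wedges $W_i'$ have a double cone in common. By Lemma \ref{basic} (i), the $\phi_i$ are therefore one and the same operator $\phi$, and $(\Box + m^2)\phi(x) = 0$.

There is a $\varrho > 0$ such that the Euclidean ball of radius $2$ about any point $(0,{\bf x})$ with $|{\bf x}| \geq \varrho$ lies in one of the $W_i'$. Let $B \in \Ds(\Os_1)$, with $\Os_1$ contained in the unit ball. Then $[\phi(-x),B]$ is a solution of the Klein--Gordon equation whose Cauchy data at $x_0 = 0$ vanish for $|{\bf x}| \geq \varrho$. Hence $\phi$ commutes with $B(x)$ whenever $|{\bf x}| > \varrho + |x_0|$. By the remark following (\ref{weak}), $\phi$ belongs to the algebra $\Xs(\Os_2)$ of the double cone $\Os_2 = \{x \mid |x_0| + |{\bf x}| < \varrho\}$. So $\Psi \in \Is_m \cap \Fs_m$, which is the desired contradiction.

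We have shown that the eigenvalues of $q(v)$ are given by affine functions. Then $\Vert q(v) \Vert$ grows at most linearly, so the polynomial $q$ is affine. That its coefficients commute is a theorem of Motzkin and Taussky \cite{MT}, which can be seen as follows. On some open set the largest eigenvalue is a single affine function $h$. Let $u$ be a corresponding unit eigenvector at a point of this set. The affine function $h(v) - \la u,q(v)u \ra$ is nonnegative on the set and vanishes at that point, so it vanishes identically. Thus $u$ is a common eigenvector of $q_0,q_1,q_2$, and one proceeds by induction on its orthogonal complement.
\end{proof}

We can now prove our main result.

\begin{theorem} \label{main}
Let the standing assumptions hold, and let $\Hs_m$, $m \geq 0$, have finite multiplicity. Then there is a finite decomposition
$$\Hs_m = \Fs_m \oplus \bigoplus_\alpha \Is_{m,\alpha}$$
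into subspaces invariant under $U$ and all charges, with the following properties.
\begin{enumerate}
\item[(i)] $\Fs_m$ is spanned by vectors created from $\Omega$ by free fields which are local relative to the net, as described in Proposition \ref{free}.
\item[(ii)] Every charge of higher spin vanishes on all $\Is_{m,\alpha}$, and so maps $\Hs_m \cap \Hi$ into $\Fs_m$.
\item[(iii)] On each $\Is_{m,\alpha}$, every charge has the form $a \cdot P + B$, where $a \in \RR^4$ and $B$ is bounded and commutes with $U$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\Vs$ be an irreducible real multiplet of charges. It is the sum of the eigenspaces $\Vs_j$, $j = -w,\ldots,w$, of the generator of $\Lambda_W(t)$, where $w$ is an integer. We choose the sign of this generator so that the generators $N_1,N_2$ of $n(v)$ map $\Vs_j$ into $\Vs_{j+1}$. The space $\Vs_w$ is stable under $\Lambda_W(t)$ and $n(v)$. So if $\pi(\Vs_w) = 0$, the charges in $\Vs_w$ vanish on $\Is_m$ by (\ref{kernel}). By covariance and irreducibility, all of $\Vs$ then vanishes on $\Is_m$.

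Suppose that $w \geq 2$. The operator $N_1$ and twice the boost generator are part of an $sl_2$-triple, so $N_1^w$ maps $\Vs_0$ onto $\Vs_w$. For $Q \in \Vs_0$, the matrix $\pi(N_1^w Q)$ is a nonzero multiple of the coefficient of $v_1^w$ in $q(v)$. It vanishes by Proposition \ref{affine}. Hence $\Vs$ vanishes on $\Is_m$.

If $w = 1$, then $\Vs$ is an antisymmetric tensor or a four-vector. In the first case, $\Vs$ is isomorphic to the adjoint representation. Let $Q \in \Vs_0$ correspond to the boost generator. It is invariant under the rotations about the $x_1$-axis, which fix $p_*$ and rotate $v$. This connected group permutes the finitely many affine eigenvalues of $q$, so each of them is rotation invariant, hence constant. Thus $\pi(N_1Q) = \pi(N_2Q) = 0$. As $N_1Q$ and $N_2Q$ span $\Vs_1$, the multiplet again vanishes on $\Is_m$. This proves (ii).

Next let $a \mapsto Q(a)$ be a four-vector of charges, so that $\Lambda \cdot Q(a) = Q(\Lambda a)$. The charge $Q(e_2)$ commutes with the boosts of $W$, and $n(v)^{-1}e_2 = e_2 + c\,v_1\ell$ with $c \neq 0$. By Proposition \ref{affine}, $\pi(Q(e_2))$ commutes with $\pi(Q(\ell))$. It follows from (\ref{kernel}) that $[Q(e_2),Q(\ell)] = 0$ on $\Is_m$. The real representation $\bigwedge^2 \RR^4$ is irreducible, so all the $Q(a)$ commute on $\Is_m$, and so do the matrices $\pi(Q(a))$. Their joint eigenvalues form a finite set of linear functionals on $\RR^4$, which is permuted by the connected stabilizer of $p_*$. Each of them is therefore invariant, hence a multiple of $a \mapsto a \cdot p_*$. Consequently $Q(a) = C \, a \cdot P$ on $\Is_m$, where $C$ is a constant hermitian matrix commuting with $U$.

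Finally, a scalar charge acts on $\Is_m$ as a constant hermitian matrix $B$ commuting with $U$. Given two four-vectors $Q,Q'$ and a scalar $Q''$, with matrices $C,C',B$, we apply Proposition \ref{affine} to $Q(e_2) + Q'(e_3) + Q''$. It shows that $C$, $C'$ and $B$ commute. So we may take for the $\Is_{m,\alpha}$ the joint eigenspaces of all the matrices $C$. Then (iii) follows from Theorem \ref{tensor}.
\end{proof}

In particular, if $\Hs_m$ is irreducible and some charge of higher spin does not vanish on it, then the particle is free. For conformal fields $\phi$ with $[Q,\phi]$ proportional to $\partial^3\phi$, a related conclusion is drawn in \cite[Sect.\ 3]{MZ} from the Ward identity for the four-point function. In Theorem \ref{main} the action of the charge on the interpolating operators is unknown, and the free field has to be constructed.

The vector $a$ in Theorem \ref{main} (iii) can depend on $m$ and $\alpha$, as one sees by taking the momentum of one factor in a tensor product of two theories. We close this section by showing that this happens only for particles which do not interact with each other.

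Let us say that two subspaces $\Ks_1,\Ks_2 \subset \Hs$ \emph{decouple} if every wedge algebra contains commuting von Neumann subalgebras $\Ms_1,\Ms_2$ with the following properties. The vacuum is a product state on them, $\Ks_j \subset \overline{\Ms_j\Omega}$, and each $\Ms_j$ is mapped into itself by the boosts and translations which map the wedge into itself. The isometry $A_1\Omega \otimes A_2\Omega \mapsto A_1A_2\Omega$ then intertwines $U(x) \otimes U(x)$ with $U(x)$, so the two subsystems evolve independently.

\begin{prop} \label{decouple}
Let the standing assumptions hold, and let $\Hs_m$ and $\Hs_{m'}$ have finite multiplicity. If the vectors $a$ associated with some charge on $\Is_{m,\alpha}$ and on $\Is_{m',\beta}$ are different, then these two spaces decouple.
\end{prop}

\begin{proof}
By the preceding proof, there is a four-vector of charges acting on the two spaces as $c \, a \cdot P$ and $c' \, a \cdot P$, respectively, with $c \neq c'$. By covariance it suffices to consider the wedge $W$. Put $V(\tau) = e^{i\tau Q(e_2)}$. By Theorem \ref{flow}, the unitaries $V(\tau)U(-c\tau e_2)$ induce automorphisms of $\Rs(W)$. Let $\Ms_1$ be their fixed point algebra, and define $\Ms_2$ likewise with $c'$. Both algebras have the required stability properties. Weak limit points of time averages of elements of $\Rs(W)$ lie in $\Ms_1$, cf.\ \cite[Sect.\ 3]{BS}. So by the mean ergodic theorem $\overline{\Ms_1\Omega}$ contains all vectors fixed by these unitaries, in particular $\Is_{m,\alpha}$. Similarly, $\overline{\Ms_2\Omega} \supset \Is_{m',\beta}$.

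Let $A \in \Ms_1$, $B \in \Ms_2$ and $y = (c - c')\tau e_2$. Since $V(\tau)$ and the translations fix $\Omega$,
$$\omega(AB) = \omega(A(y)B) \, , \qquad \Vert [A,B]\Omega \Vert = \Vert [A(y),B]\Omega \Vert \, .$$
As $\tau \to \infty$, the first expression tends to $\omega(A)\omega(B)$ by the Riemann--Lebesgue lemma. For the second, we use Kaplansky's theorem to approximate $A$ and $B$ strongly by elements $A_0,B_0 \in \Rs(W)$ which are localized in bounded regions and have no larger norms. For any $B' \in \Rs(W')$,
$$\Vert (A(y)B - A_0(y)B_0)\Omega \Vert \leq 2\Vert A \Vert \, \Vert (B - B')\Omega \Vert + \Vert B' \Vert \, \Vert (A - A_0)\Omega \Vert + \Vert A \Vert \, \Vert (B - B_0)\Omega \Vert \, .$$
Choosing first $B'$ and then $A_0,B_0$, we can make this small uniformly in $y$. The same holds for the products in the opposite order. As $[A_0(y),B_0] = 0$ for large $\tau$, we obtain $[A,B]\Omega = 0$, and so $[A,B] = 0$.
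\end{proof}

Combining these results with Theorems \ref{tensor} and \ref{flow}, we obtain the statement of Coleman and Mandula for translation invariant charges. Their hypotheses on the scattering matrix are replaced by the exclusion of the two situations in which the statement evidently fails.

\begin{cor} \label{CM}
Let the standing assumptions hold, and let all $\Hs_m$, $m \geq 0$, have finite multiplicity. Suppose that $\Fs_m = \{0\}$ for all $m$, and that no two nonzero Poincar\'e invariant one-particle subspaces decouple. Then for every charge $Q$ there are a vector $a \in \RR^4$ and a charge $Q_0$ such that
$$Q = a \cdot P + Q_0$$
on all one-particle states in $\Hi$. The unitaries $e^{i\tau Q_0}$ preserve every wedge algebra and commute with $U$. If no nonzero charge vanishes on all one-particle states, the equality holds on $\Hi$.
\end{cor}

\begin{proof}
Let $Q_0$ be the scalar component of $Q$. By Theorem \ref{main}, $Q - Q_0$ acts on each $\Is_{m,\alpha}$ as a momentum $a \cdot P$. By Proposition \ref{decouple}, the vector $a$ is the same for all of these spaces. The remaining claims follow from Theorem \ref{flow} and the fact that $Q - a \cdot P - Q_0$ is a charge.
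\end{proof}

\section{Final comments}

Theorem \ref{main} treats one mass shell at a time and requires no information about the rest of the spectrum. It applies to massless particles, to massive particles embedded in a continuum, and to theories which also contain infraparticles or states with no particle interpretation. The dimension of space--time entered in an essential way through the edge of the wedge. In two dimensions the edge is a point and there is no room for dispersion, in agreement with the existence of interacting integrable models.

Some questions remain outside the scope of this paper. We have considered only bosonic nets, and only charges which commute with the translations and preserve $\Hi$. Supersymmetry and conformal generators are thus not covered. Moreover, Theorem \ref{main} gives no information about a charge which vanishes on all one-particle states. Such charges occur in the even part of a free theory, where the free particle lies in a charged sector. For this reason our result does not contain that of \cite{MZ}, which applies to such subtheories in the conformal case. Theorems \ref{tensor} and \ref{flow} and Proposition \ref{estimate} make no reference to particles, and they may be of use in treating these cases as well.

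\appendix

\section{Derivations commuting with the modular group}

We complete the proof of Theorem \ref{flow}. The idea is to pass to the crossed product by the modular group. There a trace is available, and one can use the chain rule argument familiar from the theory of Dirichlet forms.

Write $\Ms = \Rs(W)$ and $\sigma_t = {\rm Ad}\,\Delta^{it}$, omitting the index $W$. We need the following facts about the crossed product $\Ns = \Ms \rtimes_\sigma \RR$, see \cite[Chs.\ X, XII]{Ta}. It is generated by $\Ms$ and a unitary group $e^{irK}$ implementing $\sigma$. Since $\Ms$ is a factor of type III$_1$, $\Ns$ is a semifinite factor. The space $L^2(\Ns)$ defined by its trace can be identified with $L^2(\RR,\Hs)$ in such a way that the left and right actions and the involution are
\begin{align*}
(A\Phi)(t) &= A\Phi(t) \, , & (e^{irK}\Phi)(t) &= \Delta^{ir}\Phi(t-r) \, , \\
(\Phi A)(t) &= J\sigma_t(A^*)J \, \Phi(t) \, , & (\Phi e^{irK})(t) &= \Phi(t-r) \, , \\
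\Phi^*(t) &= \Delta^{it}J\Phi(-t) \, , &&
\end{align*}
for $A \in \Ms$. For a Gaussian $f$, and with a suitable normalization of the trace, $f(K)$ is the vector $t \mapsto F(t)\Omega$, where $e^{-s/2}f(s) = \int e^{ist}F(t)\,dt$. The dual action is implemented by multiplication with $e^{irt}$, and its fixed point algebra is $\Ms$.

We also use a theorem of Connes \cite{Co}, \cite[Thm.\ 3.2.15]{BR}. A unitary which maps the natural cone of a factor onto itself induces a Jordan automorphism, which is either an automorphism or an antiautomorphism. In the first case the unitary is the canonical implementation of that automorphism.

\begin{prop} \label{integrate}
Let the standing assumptions hold, and let $Q$ be a charge which commutes with $\Delta^{it}$ and satisfies $JQJ = -Q$. Then $e^{i\tau Q}\Ms e^{-i\tau Q} = \Ms$ for all $\tau \in \RR$.
\end{prop}

\begin{proof}
Let $D$ be the skew-adjoint operator on $L^2(\RR,\Hs)$ which acts pointwise as $iQ$. It commutes with the involution and with the left and right actions of $e^{irK}$. Let $\Bs \subset \Ns$ be the $*$-algebra generated by the operators $Af(K)$, where $A \in \Ds(W)$ and $f$ is a Gaussian. As a subspace of $L^2(\Ns)$, it contains the vectors $F(t)A\Omega$. So it is a core for $D$ by Lemma \ref{basic} (i).

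We first show that $D$ is a derivation on $\Bs$. Let $\Ss$ be the space of continuous functions $\RR \to \Hi$ which decay faster than every exponential in each norm of $\Hi$. The boosts $\Delta^{it}$ increase these norms at most exponentially in $|t|$. Hence $\Ss$ is stable under the left and right actions of $\Ds(W)$ and of the operators $f(K)$, and it contains $\Bs$. It is also stable under $D$ and the pointwise action of $\Xs(W)$. The latter commutes with the right action of $\Bs$, because $J\sigma_t(A^*)J \in \Ds(W')$ for $A \in \Ds(W)$.

For $x \in \Bs$, let $\delta(x)$ be the commutator on $\Ss$ of $D$ with left multiplication by $x$. By Lemma \ref{normalize}, it is a sum of products of elements of $\Xs(W)$ and operators $f(K)$. So it commutes with the right action of $\Bs$ and has an adjoint defined on $\Ss$. The elements $u_n = \exp(-K^2/n)$ of $\Bs$ satisfy $Du_n = 0$. Therefore, for $y \in \Bs$,
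$$\delta(x)(u_n y) = (\delta(x)u_n)\,y = D(xu_n)\,y = (Dx)\,u_n y \, .$$
Taking scalar products with elements of $\Ss$ and letting $n \to \infty$, we get $\delta(x)y = (Dx)y$. Thus
\begin{equation} \label{leibniz}
D(xy) = (Dx)y + x(Dy) \, , \qquad x,y \in \Bs \, .
\end{equation}

Now let $x = x^* \in \Bs$ and $k \geq 1$. The vectors $x^k$ and $Dx$ are self-adjoint, so $\la x^k,Dx \ra$ is real. By (\ref{leibniz}), $\la D(x^k),x \ra = k \la Dx,x^k \ra$, whereas skew-symmetry gives $\la D(x^k),x \ra = -\la x^k,Dx \ra$. Hence $\la x^k,Dx \ra = 0$. It follows that $\la h(x)x,Dx \ra = 0$ for all polynomials $h$, and then for all bounded Borel functions. In particular, the negative part $x_-$ of $x$ is orthogonal to $Dx$.

On the real Hilbert space of self-adjoint elements of $L^2(\Ns)$, the map $\xi \mapsto \xi_-$ is the metric projection of $-\xi$ onto the positive cone. It is therefore continuous, and $\xi \mapsto \Vert \xi_- \Vert^2$ is continuously differentiable with gradient $-2\xi_-$. Since $\Bs$ is a $*$-invariant core, $\la \xi_-,D\xi \ra = 0$ for all self-adjoint $\xi$ in the domain of $D$. So $\Vert (e^{\tau D}\xi)_- \Vert$ is independent of $\tau$ for these $\xi$, and by density for all self-adjoint $\xi$. The unitaries $e^{\tau D}$ thus map the positive cone onto itself.

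Each of the induced Jordan automorphisms is the square of another, hence an automorphism. By Connes' theorem, $e^{\tau D}\Ns e^{-\tau D} = \Ns$. Finally, $e^{\tau D}$ commutes with multiplication by $e^{irt}$, so it also normalizes the fixed point algebra $\Ms$ of the dual action. As $e^{\tau D}$ acts pointwise as $e^{i\tau Q}$, this is the assertion.
\end{proof}

\end{document}
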